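\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T^d}
\newcommand{\Sp}{\mathbb S}
\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\mathsf C}
\newcommand{\B}{\mathsf B}
\newcommand{\m}{\mathbf m}
\newcommand{\s}{\mathbf s}
\newcommand{\NN}{\mathcal N}
\newcommand{\LL}{\mathcal L}
\newcommand{\DD}{\mathcal D}
\newcommand{\RR}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title[Eyring--Kramers formulas without refreshment]{Eyring--Kramers formulas for the Bouncy Particle Sampler without refreshment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
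We prove an Eyring--Kramers law for the Bouncy Particle Sampler with no refreshment on the torus $\T$, in every dimension $d\ge2$. For every real-analytic Morse potential, the transitions between wells at small temperature are governed by an explicit finite Markov chain, whose rates are exactly those of transition state theory. For an open dense set of smooth potentials, the generator moreover has a spectral gap, and we give sharp equivalents of all its exponentially small eigenvalues. No assumption is made on the relative heights of the minima and saddle points.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Purpose and motivation}
The Bouncy Particle Sampler \cite{PW,Mo,BVD} is a piecewise deterministic Markov process designed to sample the Gibbs measure $e^{-U/h}dx$. A particle moves along straight lines and, at random times while it is going uphill, is reflected on the level set of $U$. Usually its velocity is also resampled at a positive rate, called the refreshment rate. Without refreshment the process can be reducible, as for an isotropic Gaussian target \cite{BVD}, and the convergence results of \cite{DBD,DGM,ADNR,LW} all rely on refreshment. (For the Zig-Zag process, ergodicity without refreshment is proved in \cite{BRZ}.)

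When $h$ is small the process is metastable. One then looks for Eyring--Kramers formulas, that is, for sharp equivalents of the transition rates and of the small eigenvalues, like those known for diffusions \cite{BGK,HKN,BLM}. In dimension one, Monmarch\'e \cite{Mo} found the exit time of a well, and Le Peutrec, Michel and Nectoux \cite{LMN} computed all the small eigenvalues, with or without refreshment. In higher dimension and with refreshment, Guillin and Nectoux \cite{GN} showed that there is one exponentially small eigenvalue per local minimum.

This paper treats the process with no refreshment in dimension $d\ge2$, where, to our knowledge, not even the Arrhenius exponent was known. The reduction to a Witten Laplacian used in \cite{LMN} is no longer available, and two new difficulties appear. First, the only randomness is in the times of the reflections, so the usual hypocoercive estimates do not apply and the process might have traps other than the wells of $U$. Second, when $h\to0$ the particle does not descend a convex potential. It slides along a geodesic of a level set \cite[Theorem 3.1]{ABKR}. A particle which has just crossed a saddle point could thus go around the next well at almost constant height and cross back, which would change the prefactor.

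We show that neither effect alters the rates, for any analytic Morse potential (Theorems \ref{th:dw} and \ref{th:main}). For generic smooth potentials we also describe the low-lying spectrum (Theorem \ref{th:spec}).

The proof goes as follows. Free transport and its conjugate by the reflection are two vector fields. Using the recurrence of linear flows on the torus, we show that they satisfy H\"ormander's condition, which yields local Poincar\'e inequalities independent of $h$ (Section \ref{s:poinc}). Bracket conditions of this kind were introduced for switched flows in \cite{BH,BLMZ}. Near a saddle point we view the process as a random billiard, and we control the sliding trajectories by a Hardy inequality along the orbits of the deterministic billiard in a quadric (Section \ref{s:saddle}). These two ingredients identify the limit of the resolvent (Section \ref{s:red}), in the spirit of the resolvent approach of Landim, Marcondes and Seo \cite{LMS}. The theorems are deduced in Sections \ref{s:rates} and \ref{s:spec}.

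\subsection{Setting}
Let $d\ge2$, $\T=\R^d/\mathbb Z^d$, and let $\Sp$ be the unit sphere of $\R^d$ with its uniform probability $dv$. The state space is $\mathsf E=\T\times\Sp$, with points $z=(x,v)$ and measure $dz=dx\,dv$. A subset $A$ of $\T$ is often identified with $A\times\Sp$. Throughout, $U:\T\to\R$ is a smooth Morse function with $n_0$ local minima.

Set $\phi_t(x,v)=(x+tv,v)$ and $X=v\cdot\nabla_x$. The orbits of $\phi_t$ are called lines. Where $\nabla U\ne0$, set
\[
n=\frac{\nabla U(x)}{|\nabla U(x)|},\qquad R_xv=v-2(v\cdot n)n,\qquad R(x,v)=(x,R_xv),\qquad RF=F\circ R.
\]
The involution $R$ preserves $dz$ and changes the sign of $XU$. The sampler is the Markov process $(x_t,v_t)$ with generator
\[
L_h=X+\tfrac1h(XU)_+(R-I),\qquad D(L_h)=\{F\in L^2:\ XF\in L^2\}.
\]
It preserves $d\mu_h=\mathrm{const}\cdot e^{-U/h}dz$. Unless otherwise stated, norms and scalar products are those of $L^2(\mu_h)$. With $JF(x,v)=F(x,-v)$, integration by parts gives
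\begin{equation}\label{eq:basic}
L_h^*=JL_hJ,\qquad \DD(F):=-\operatorname{Re}\langle L_hF,F\rangle=\frac1{4h}\int|XU|\,|RF-F|^2d\mu_h.
\end{equation}

Let $\s$ be a saddle point, by which we mean a critical point of index one. Let $-\nu_\s$ be the negative eigenvalue of $\nabla^2U(\s)$ and $e_\s$ an associated unit eigenvector. We denote by $\C_\s^\pm$ the connected component of $\{U<U(\s)\}$ which contains $\s\pm te_\s$ for small $t>0$, and we set
\[
\gamma(\s)=\frac{\bar v_d}{\sqrt{2\pi}}\sqrt{\frac{\nu_\s}{|\det\nabla^2U(\s)|}},\qquad
\bar v_d=\int_\Sp(v_1)_+dv=\frac{\Gamma(d/2)}{2\sqrt\pi\,\Gamma((d+1)/2)}.
\]

\subsection{Main results}
We begin with a double well.

\begin{theorem}\label{th:dw}
Let $U$ be a real-analytic Morse function with exactly two local minima, $U(\m_1)<U(\m_2)$. Let $\sigma$ be the largest level at which they lie in distinct components $\C_1\ni\m_1$ and $\C_2\ni\m_2$ of $\{U<\sigma\}$. Let $\mathbf j$ be the set of saddle points of height $\sigma$ with $\C_\s^+\neq\C_\s^-$, and set
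\[
S=\sigma-U(\m_2),\qquad \zeta=\sqrt{\det\nabla^2U(\m_2)}\,\sum_{\s\in\mathbf j}\gamma(\s).
\]
Fix $0<\eps<S$. Start the process from $\mu_h(\cdot\,|\,\C_2)$, and let $\tau_h$ be the entrance time of $x_t$ in $\C_1\cap\{U<\sigma-\eps\}$. Then $\zeta h^{-1/2}e^{-S/h}\,\tau_h$ converges in law, as $h\to0$, to an exponential variable of mean one.
\end{theorem}

This is the rate of transition state theory \cite{Wi}: the equilibrium flux through the saddle points divided by the mass of the well. No stationary process with $\dot x_t=v_t$ and marginal $\mu_h$ escapes at a higher rate (Remark \ref{re:opt}). For $d=1$ and one saddle point, the formula would read $(U''(\m_2)/8\pi h)^{1/2}e^{-S/h}$, in agreement with \cite[Theorem 1]{Mo}.\footnote{After conversion to our normalization, the constant printed in Theorem 4 of the February 2022 version of \cite{LMN} is half of this one. The difference appears to come from a factor $1/2\pi$, in place of $1/\pi$, in the formula for the Witten Laplacian quoted there.}

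For a general potential we need an electrical network, similar to those used for the Witten Laplacian in \cite{Mi}. The \emph{network at level $\sigma$} has the components of $\{U<\sigma\}$ as vertices. Each saddle point $\s$ of height $\sigma$ gives an edge of conductance $\gamma(\s)$ between $\C_\s^+$ and $\C_\s^-$. For a function $a$ on the vertices, set
\[
\Lambda a(\C)=\sum\gamma(\s)\big(a(\C)-a(\C')\big),
\]
where the sum runs over the edges issued from $\C$, and $\C'$ is the other endpoint.

Fix $S>0$. A vertex $\C$ is called a \emph{well of depth $S$}, \emph{deep}, or \emph{shallow}, according as $\sigma-\min_\C U$ is equal to, larger than, or smaller than $S$. Let $\mathcal W_S$ be the set of wells of depth $S$, at all levels. Two of them which meet are nested, hence have the same level and coincide. So $\mathcal W_S$ is a finite family of disjoint sets. The mass of a well is
\[
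M(\C)=\sum_{\m\in\operatorname{argmin}_\C U}\big(\det\nabla^2U(\m)\big)^{-1/2}.
\]
Given $a:\mathcal W_S\to\R$, extend it at each level by $0$ on the deep vertices, and by solving $\Lambda a=0$ on the shallow ones. The extension is unique on every connected piece of the network which contains a well. Define
\[
A_Sa(\C)=M(\C)^{-1}\Lambda a(\C),\qquad \C\in\mathcal W_S.
\]
The matrix $A_S$ is self-adjoint and nonnegative in $\ell^2(\mathcal W_S,M)$, and it does not couple different levels. Its opposite generates a Markov chain, killed when it falls into a deep vertex. The corresponding time scale is
\[
\theta=\theta_{h,S}=\sqrt h\,e^{S/h}.
\]

\begin{theorem}\label{th:main}
Let $U$ be a real-analytic Morse function and $S>0$. For all $\C,\C'\in\mathcal W_S$ of the same level and all $t\ge0$,
\[
\lim_{h\to0}\int\big|\PP_z(x_{t\theta}\in\C')-e^{-tA_S}(\C,\C')\big|\,\mu_h(dz\,|\,\C)=0.
\]
\end{theorem}

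\subsection{Extension to smooth potentials, and the small eigenvalues}
On $\{\nabla U\ne0\}$, let $Y$ be the vector field with flow $R\phi_tR$. Add a time variable $\tau\in\R$ and set $\tilde X=X+\partial_\tau$, $\tilde Y=Y+\partial_\tau$. A point $z$ is \emph{regular} if $XU(z)\ne0$ and $\tilde X,\tilde Y$ and their iterated brackets span $T_z\mathsf E\times\R$. It is \emph{good} if $\phi_t(z)$ is regular for some arbitrarily small $|t|$. A velocity $v$ is \emph{non-resonant} if $k\cdot v\neq0$ for all $k\in\mathbb Z^d\setminus\{0\}$. We use two assumptions, neither of which involves $h$:
\begin{align}
&\text{every point with non-resonant velocity is good},\tag{H$_0$}\label{H0}\\
&\text{every point of $\mathsf E$ is good}.\tag{H}\label{H}
\end{align}

\begin{proposition}\label{pr:H}
\begin{enumerate}
\item Every real-analytic Morse function satisfies \eqref{H0}.
\item It satisfies \eqref{H} if, in addition, there is no line on which $Q(\nabla U)$ vanishes identically for some nonzero quadratic form $Q$.
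\item The Morse functions satisfying \eqref{H} contain an open dense subset of $C^\infty(\T)$.
\end{enumerate}
\end{proposition}

Theorems \ref{th:dw} and \ref{th:main} are proved for every smooth Morse function satisfying \eqref{H0}. Under \eqref{H} we obtain more.

\begin{theorem}\label{th:spec}
Let $U$ be a smooth Morse function satisfying \eqref{H}. For every small $\delta>0$ and then all $h$ small enough, the spectrum of $-L_h$ in $\{\operatorname{Re}\lambda\le e^{-\delta/h}\}$ consists of $n_0$ real semisimple eigenvalues $0=\lambda_{1,h}<\lambda_{2,h}\le\dots\le\lambda_{n_0,h}$. The nonzero ones are in bijection with the pairs $(S,\zeta)$, where $S>0$ and $\zeta$ is a nonzero eigenvalue of $A_S$ counted with multiplicity, and
\[
\lambda_{j,h}=(\zeta+o(1))\,h^{-1/2}e^{-S/h}.
\]
If $n_0\ge2$ and $\Pi_1$ is the orthogonal projector on the constants, then $\|e^{tL_h}-\Pi_1\|\le Ce^{-t\lambda_{2,h}}$ for all $t\ge0$, with $C$ independent of $h$.
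\end{theorem}

When the critical values are distinct, each non-global minimum $\m$ is paired with the saddle point $\s$ at which its component first merges with a deeper one. The corresponding eigenvalue is then
\[
(1+o(1))\,\frac{\bar v_d}{\sqrt{2\pi h}}\sqrt{\frac{\nu_\s\det\nabla^2U(\m)}{|\det\nabla^2U(\s)|}}\;e^{-(U(\s)-U(\m))/h}.
\]
In contrast with \cite{LMN}, we obtain only the leading term and not a full expansion.

\begin{remark}
Theorem \ref{th:spec} cannot hold for all analytic Morse functions. The function $U=\cos2\pi x_1\cos2\pi x_2$ is constant on the line $x_1=1/4$. For $\varphi\in C_c^\infty(\R^2)$, the functions $F_\eps=\varphi((x_1-1/4)/\eps,\,v_1/\eps^2)\one_{v_2>0}$ satisfy $\|L_hF_\eps\|=O(\eps)\|F_\eps\|$ at fixed $h$, and their supports shrink to a null set. So $0$ belongs to the essential spectrum of $L_h$. Theorem \ref{th:main} nevertheless applies to this potential.
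\end{remark}

In what follows, $C$ and $c$ denote positive constants independent of $h$.

\section{Local Poincar\'e inequalities}\label{s:poinc}

\subsection{Proof of Proposition \ref{pr:H}}
For $z=(x,v)$ with $\nabla U(x)\ne0$, let $\LL(z)\subset\R^d\times v^\perp\times\R$ be the space spanned by $\tilde X,\tilde Y$ and their iterated brackets. With $v'=R_xv$, differentiating $R\phi_tR$ gives
\begin{equation}\label{eq:Y}
\tilde X=(v,0,1),\qquad
\tilde Y=\Big(v',\ \frac{2}{|\nabla U|}\big[(v\cdot n)\nabla^2U\,v'-(v\cdot\nabla^2U\,v')\,n\big],\ 1\Big).
\end{equation}
Hence any minor formed from finitely many brackets becomes, after multiplication by a power of $|\nabla U|^2$, a polynomial in $v$ and the derivatives of $U$. Since $R$ exchanges $\tilde X$ and $\tilde Y$, the spaces $\LL(z)$ and $\LL(Rz)$ have the same dimension.

\smallskip\noindent\emph{Proof of (1).}
Let $U$ be analytic. Let $\mathsf O$ be the open, $R$-invariant set where $\dim\LL$ is maximal. The map $\LL$ is continuous on $\mathsf O$. By analyticity of the minors, the intersection of $\mathsf O$ with a line, or with a torus $\T\times\{v\}$, is either empty or dense in it. For each bracket $Z$, the pullback $\phi_t^*Z(z)$ is analytic in $t$ and has its Taylor coefficients in $\LL(z)$. Therefore, along any segment avoiding the critical points,
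\begin{equation}\label{eq:shear}
\LL(\phi_tz)=D_t\LL(z),\qquad D_t(\xi,w,\tau)=(\xi+tw,w,\tau).
\end{equation}
Consequently, if a line meets $\mathsf O$, all its non-critical points belong to $\mathsf O$.

Choose $z=(x,v)\in\mathsf O$ such that $v$ is non-resonant and the line of $z$ avoids the critical points. This is possible because $d\ge2$. There are $t_j\to+\infty$ with $\phi_{t_j}z\to z$, so $D_{t_j}\LL(z)\to\LL(z)$. The Pl\"ucker coordinates of $D_t\LL(z)$ are polynomials in $t$. So $D_t\LL(z)$ has a limit as $t\to+\infty$, and this limit is invariant under the group $(D_t)$. Thus $\LL(z)$ is itself invariant, and $\LL$ is constant along the line. The line is dense in $\T\times\{v\}$, so $\LL$ equals a fixed space $\LL_v$ on $\mathsf O\cap(\T\times\{v\})$. By density, $\tilde Y(x',v)\in\LL_v$ for every non-critical $x'$.

Near a local minimum $\m$, the normal $n(x')$ takes every value in $\Sp$. Let $x'\to\m$ with $n(x')=n_0\perp v$. By \eqref{eq:Y},
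\[
|\nabla U(x')|\,\tilde Y(x',v)\longrightarrow\big(0,\,-2(v\cdot\nabla^2U(\m)v)\,n_0,\,0\big).
\]
So $\LL_v$ contains $\{0\}\times v^\perp\times\{0\}$, and then all the vectors $(R_{x'}v,0,1)$. As $R_{x'}v$ takes every value in $\Sp$, the space $\LL_v$ is full. Hence $\mathsf O$ is exactly the set where the bracket condition holds.

Every line of direction $v$ is dense, so it meets $\mathsf O$. Thus $(x',v)\in\mathsf O$ for all non-critical $x'$. If $v''$ is another non-resonant velocity, choose $x'$ with $R_{x'}v=v''$. Then $(x',v'')\in\mathsf O$, and so every line of direction $v''$ meets $\mathsf O$ too. Finally, $XU$ does not vanish identically on a dense line. By analyticity, the regular points are dense in every line with non-resonant direction.

\smallskip\noindent\emph{Proof of (2).}
Fix a line, of direction $v$. For $k\in\mathbb Z^d\setminus\{0\}$ we have $|\nabla U|^2\,k\cdot R_xv=Q_k(\nabla U)$, where $Q_k(p)=(k\cdot v)|p|^2-2(v\cdot p)(k\cdot p)$ is a nonzero quadratic form. Each $Q_k(\nabla U)$ has countably many zeros on the line. So the line has a non-critical point $z$ at which $Rz$ has non-resonant velocity. Then $Rz\in\mathsf O$, whence $z\in\mathsf O$. Also $XU\not\equiv0$ on the line, by the assumption for $Q(p)=(v\cdot p)^2$. The regular points are again dense in the line.

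\smallskip\noindent\emph{Proof of (3).}
Let $\Delta$ range over the products of $XU$, a minor of order $2d$ and a large power of $|\nabla U|^2$. A point is regular exactly when some $\Delta$ is nonzero there. If $U$ is as in (2), then at each point of $\mathsf E$ some $X^j\Delta$ is nonzero. By compactness, finitely many of these functions have no common zero. This property is open in $C^\infty(\T)$ and implies \eqref{H}.

It remains to see that the functions in (2) are dense. Fix an integer $p>2d+d(d+1)/2$, and let $\mathcal T$ be the space of trigonometric polynomials of degree at most $D$. For $D$ large, the linear map
\[
\mathcal T\ni U\longmapsto\big(\nabla U(x+jv/2p)\big)_{1\le j\le p}\in(\R^d)^p
\]
is onto for all $(x,v)$, by interpolation at distinct points and compactness. Consider the analytic set of $(U,x,v,Q)$, with $|Q|=1$, such that $Q$ vanishes at these $p$ vectors. Its fibres over $(x,v,Q)$ have codimension at least $p$. So its dimension is less than $\dim\mathcal T$, and its projection on $\mathcal T$ is a null set. We conclude because Morse functions are open and dense, and trigonometric polynomials are dense. \qed

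\subsection{From brackets to inequalities}
For an open set $W\subset\T$, $\omega\in\R$ and $F\in D(L_h)$, set
\[
\NN_{W,\omega}(F)^2=\int_{W\times\Sp}\big(|XF-i\omega F|^2+|XU|\,|RF-F|^2\big)dz,\qquad\NN_W=\NN_{W,0}.
\]
A nonempty open set $O\subset W\times\Sp$ is \emph{$W$-admissible} if there is $C$ such that, for all $F$,
\[
\inf_{b\in\mathbb C}\|F-b\|_{L^2(O,dz)}\le C\NN_W(F).
\]
These notions do not depend on $h$.

\begin{lemma}\label{le:loc}
Every good point $z_0\in W\times\Sp$ has a $W$-admissible neighbourhood $O$ such that, in addition, $\min(1,|\omega|)\|F\|_{L^2(O,dz)}\le C\NN_{W,\omega}(F)$ for all $F$ and $\omega$.
\end{lemma}

\begin{proof}
Whenever the segments involved stay above $W$,
\begin{equation}\label{eq:transp}
\|F\circ\phi_t-e^{i\omega t}F\|_{L^2(O,dz)}\le|t|\,\NN_{W,\omega}(F).
\end{equation}
We may therefore assume that $z_0$ is regular. Near $z_0$ and $Rz_0$ we have $|XU|\ge c$, so $\NN_{W,\omega}(F)$ also controls $RF-F$ there. Hence \eqref{eq:transp} holds near $z_0$, with a constant in place of $|t|$, for the flow $R\phi_tR$ at small times.

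We use Krener's theorem in the following form \cite[Chapter 8]{AS}. Under the bracket condition, there are $Z_1,\dots,Z_{2d}\in\{X,Y\}$ and arbitrarily small $t^0\in\R^{2d}$ such that, with $\Psi_t=e^{t_{2d}Z_{2d}}\circ\dots\circ e^{t_1Z_1}$, the map $t\mapsto(\Psi_t(z_0),\sum t_j)$ has invertible differential at $t^0$. Put $\Phi_t=\Psi_{t^0}^{-1}\circ\Psi_t$ and $\tau(t)=\sum(t_j-t_j^0)$. All these flows preserve $dz$. By the triangle inequality, for $O$ small and $t$ in a small ball around $t^0$,
\[
\|F\circ\Phi_t-e^{i\omega\tau(t)}F\|_{L^2(O,dz)}\le C\NN_{W,\omega}(F).
\]
By the inverse function theorem, after shrinking $O$, the image of this ball under $t\mapsto(\Phi_t(z),\tau(t))$ contains $O\times(-\tau_0,\tau_0)$ for all $z\in O$, with $\tau_0>0$ fixed. The Jacobian is bounded, so integration in $t$ gives
\[
\int_O\int_O\int_{-\tau_0}^{\tau_0}|F(z')-e^{i\omega\tau}F(z)|^2\,d\tau\,dz'\,dz\le C\NN_{W,\omega}(F)^2.
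\]
For $\omega=0$ this is admissibility. The second claim follows from the elementary bound $\inf_b\int_{-\tau_0}^{\tau_0}|b-e^{i\omega\tau}|^2d\tau\ge c\min(1,\omega^2)$.
\end{proof}

\begin{lemma}\label{le:glue}
Assume \eqref{H0}, and let $W$ be connected and contain a local minimum. Then finite unions of $W$-admissible sets are $W$-admissible. In particular, every compact set of good points of $W\times\Sp$ has a $W$-admissible neighbourhood.
\end{lemma}

\begin{proof}
The union of two admissible sets $O,O'$ is admissible if they meet. It is also admissible if $R(O)\cap O'$ contains a point where $XU\ne0$. In general, pick $(x,v)\in O$ and $(x',v')\in O'$ with $v\ne v'$ both non-resonant. Near the minimum there is $y\in W$ with $R_yv=v'$, and then $XU(y,v)\ne0$. All points of $W\times\{v\}$ and $W\times\{v'\}$ are good. By Lemma \ref{le:loc}, finite chains of overlapping admissible sets join $(x,v)$ to $(y,v)$ and $(y,v')$ to $(x',v')$.
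\end{proof}

\section{The quadratic saddle}\label{s:saddle}

In this section the position $y$ lies in $\R^d$, the temperature is $1$, and the potential is $q(y)=\frac12y\cdot Hy$. Here $H=\operatorname{diag}(-\nu,H')$ with $\nu>0$ and $H'$ positive definite. The reflection $R$ is the one associated with $q$, and $\gamma$ is the conductance of its saddle point. We write
\[
u=Xq=v\cdot Hy,\qquad\kappa=Xu=v\cdot Hv,\qquad\mathsf Q_\pm=\{\pm y_1>0,\ \pm v_1>0\}.
\]
A particle with $u<0$ and $\kappa<0$ is never reflected again, and we say that it has escaped. We fix a smooth nondecreasing function $\psi$, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$.

\begin{proposition}\label{pr:saddle}
Let $F\in L^\infty(\R^d\times\Sp)$ be real and satisfy
\begin{enumerate}
\item[(a)] $XF+u_+(RF-F)=0$ in the sense of distributions,
\item[(b)] $\int|u|\,|RF-F|^2e^{-q}\,dy\,dv<\infty$,
\item[(c)] $F$ equals a constant $a_\pm$ almost everywhere on $\{u<0,\ \kappa<0,\ \pm v_1>0\}$.
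\end{enumerate}
Then $F=a_\pm$ almost everywhere on $\mathsf Q_\pm$, and
\begin{equation}\label{eq:flux}
(2\pi)^{-d/2}\int F\,v_1\psi'(y_1)\,e^{-q}\,dy\,dv=\gamma\,(a_+-a_-).
\end{equation}
\end{proposition}

If almost every particle escaped, the first claim would follow from (a) and (c) alone. A formal computation suggests, however, that a particle slides forever along the level sets of $q$ with positive probability. We do not need to decide this, because (b) controls such trajectories.

By symmetry, and after subtracting a constant, we consider $\mathsf Q_+$ and assume $a_+=0$.

\subsection{A random billiard}
A reflection at a point where $u>0$ changes $v_1$ by
\begin{equation}\label{eq:v1}
2u\,\nu y_1/|Hy|^2.
\end{equation}
So trajectories never leave $\mathsf Q_+$, and $v_1$ increases along them. Set
\[
\B=\mathsf Q_+\cap\{u>0\},\qquad\B'=\{z\in\B:\ \kappa(Rz)>0\},\qquad d\beta=|u|e^{-q}dy\,dv,\qquad g=RF|_\B.
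\]
By (c), $g=0$ almost everywhere on $\B\setminus\B'$.

On a line $\ell$ with $\kappa>0$, the function $q$ has a minimum $q_\ell$. We parametrize the half-line $\{u>0\}$ by $E=q-q_\ell=u^2/2\kappa$. Writing $dy\,dv=d\ell\,dt$, we get
\begin{equation}\label{eq:beta}
d\beta=e^{-q_\ell}d\ell\;e^{-E}dE\quad\text{on }\{u>0,\ \kappa>0\},
\end{equation}
and the same formula holds on $\{u<0,\ \kappa>0\}$. For $z\in\B'$, let $T_Ez\in\B$ be the point of parameter $E$ on the line of $Rz$. The successive reflections of the process form the Markov chain $Z_k=T_{E_k}Z_{k-1}$, where the $E_k$ are independent standard exponential variables. The chain stops when it leaves $\B'$. We call its sub-Markov kernel $P$.

Let $Tz=T_Ez$ for the value of $E$ such that $q(Tz)=q(z)$. This is the billiard map in the level set of $z$. The flight from $z$ to $Tz$ lasts $2u(z)/\kappa(Tz)$, and $u(Tz)=u(z)$, which is Joachimsthal's classical integral. Since $R$ preserves $\beta$, it follows from \eqref{eq:beta} that $T:\B'\to\B$ is injective and preserves $\beta$. Since $P$ consists in applying $T$ and then resampling $E$, we also have $\beta P\le\beta$.

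Let $N(z)\in\{1,2,\dots,\infty\}$ be the number of reflections which the billiard orbit of $z$ needs to escape. Thus $N=1$ on $\B\setminus\B'$ and $N=1+N\circ T$ on $\B'$.

\begin{lemma}\label{le:hardy}
One has $g=Pg$ almost everywhere on $\B'$, and $\int_\B g^2N^{-2}d\beta<\infty$.
\end{lemma}

\begin{proof}
By (a), on almost every line $\ell$ with $\kappa>0$, the function $F$ equals a constant $f(\ell)$ on $\{u\le0\}$, and $\partial_EF=F-RF$ on $\{u>0\}$. As $F$ is bounded, integrating $\partial_E(e^{-E}F)$ and $\partial_E(e^{-E}F^2)$ along the half-line gives
\[
f(\ell)=\int_0^\infty RF\,e^{-E}dE,\qquad
\int_0^\infty|RF-f(\ell)|^2e^{-E}dE=\int_0^\infty|RF-F|^2e^{-E}dE.
\]
If $\ell$ is the line of $Rz$, then $g(z)=f(\ell)$. So the first identity says that $g=Pg$. The second one, with \eqref{eq:beta} and (b), gives $\int_{\B'}|g\circ T-g|^2d\beta<\infty$.

Let $g_j$ and $d_j$ be the norms of $g$ and $g\circ T-g$ in $L^2(\{N=j\},\beta)$, with $d_1=0$. Then $g_1=0$. Moreover $g_j\le g_{j-1}+d_j$, because $T$ maps $\{N=j\}$ injectively into $\{N=j-1\}$ and preserves $\beta$. Hardy's inequality yields
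\[
\sum_j j^{-2}g_j^2\le\sum_jj^{-2}(d_1+\dots+d_j)^2\le4\sum_jd_j^2<\infty.\qedhere
\]
\end{proof}

\subsection{The trajectories which never escape}

\begin{lemma}\label{le:slide}
Let $E_k>0$ satisfy $E_1+\dots+E_k=O(k)$ and $\sum E_k/k=\infty$. Assume that $Z_k=(y_k,v_k)=T_{E_k}Z_{k-1}$ belongs to $\B'$ for all $k$. Then $|y_k|\to\infty$ and $\sum_kN(Z_k)^{-2}=\infty$.
\end{lemma}

\begin{proof}
Write $r=|y|$, and let $r_k,u_k,\kappa_k$ be the values of $r,u,\kappa$ at $Z_k$. For $k\ge1$ we have $\kappa_k>0$ and $u_k^2=2\kappa_kE_k$.

\emph{Step 1: the velocity converges.} The total duration of the trajectory is infinite, since otherwise $\sum E_k\le\int u_+dt<\infty$. The first component of the velocity increases. So $r_k\to\infty$, and the first coordinate of $y_k$ is at least $cr_k$. By \eqref{eq:v1}, the first component of the velocity gains at least $cu_k/r_k$ at $Z_k$. Hence
\begin{equation}\label{eq:sum}
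\sum_ku_k/r_k<\infty.
\end{equation}
A reflection changes $v$ by $O(u/r)$. So $v_k$ converges, and $y_k/r_k$ has the same limit. Since $u/r=\kappa+O(|v-y/r|)$, we get $\kappa_k\to0$. Thus, for any $\eps>0$ and all large $k$, the point $Z_k$ lies in
\[
\mathcal V_\eps=\{z\in\B:\ |v-y/r|\le\eps,\ 0<\kappa\le\eps\}.
\]

\emph{Step 2: a bound on $N$.} On $\mathcal V_\eps$ we have $u/r=O(\eps)$, and
\[
\kappa(Rz)-\kappa(z)=-4u\frac{Hv\cdot Hy}{|Hy|^2}+4u^2\frac{Hy\cdot H^2y}{|Hy|^4}=-\frac{4u}r\,(1+O(\eps)).
\]
Fix $\eps_1$ such that
\begin{equation}\label{eq:kappa}
-5u/r\le\kappa(Rz)-\kappa(z)\le-3u/r\quad\text{on }\mathcal V_{\eps_1}.
\end{equation}
If $z\in\mathcal V_\eps$ with $\eps$ small enough, then $T^jz\in\mathcal V_{\eps_1}$ as long as $T^jz$ is defined. Indeed, assume this for the previous iterates. By \eqref{eq:kappa}, $\kappa$ decreases along them and the sum of their $u/r$ is at most $\kappa(z)/3\le\eps$. So all the velocities up to $T^jz$ are within $C\eps$ of $v$. The position of $T^jz$ is $y$ plus a positive combination of these velocities, so its direction is also within $C\eps$ of $v$. This closes the induction.

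Set $\alpha=\kappa r/u$. On $\mathcal V_{\eps_1}\cap\B'$ we have $r(Tz)\le r+2u/\kappa(Tz)$ and $u(Tz)=u$. Hence, by \eqref{eq:kappa},
\[
0<\alpha(Tz)\le\kappa(Rz)\,r/u+2\le\alpha(z)-1.
\]
It follows that $N(Z_k)\le\alpha_k+1$ for large $k$, where $\alpha_k=\alpha(Z_k)$.

\emph{Step 3: growth of $\alpha_k$.} If $\alpha_k\le10$ infinitely often, we are done. So assume $\alpha_k>10$ for large $k$. Then \eqref{eq:kappa} gives $\kappa_{k+1}\ge\kappa_k/2$, and
\[
q(y_{k+1})-q(y_k)=E_{k+1}-E_k\,\kappa_k/\kappa_{k+1}
\]
shows that $q(y_k)=O(k)$. Let $p=y\cdot v$. The quantity $|y-pv|^2=r^2-p^2$ is constant during the flights. A reflection changes $p$ by $-4uq/|Hy|^2$, and hence changes $r^2-p^2$ by $O(|q|u/r)$. By \eqref{eq:sum}, $|y_k-p_kv_k|^2=O(k)$. Therefore
\[
p_k^2\kappa_k-2p_ku_k=2q(y_k-p_kv_k)-2q(y_k)=O(k).
\]
For large $k$ we have $p_k\ge r_k/2$ and $u_k\le\kappa_kr_k/10$, so the left side is at least $\frac3{20}\kappa_kr_k^2$. We conclude that $\alpha_k^2=\kappa_kr_k^2/(2E_k)\le Ck/E_k$. Thus $N(Z_k)^{-2}\ge cE_k/k$ for large $k$, and the series diverges.
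\end{proof}

\subsection{End of the proof of Proposition \ref{pr:saddle}}
Let $A\subset\B$ be bounded with $\beta(A)>0$, and start the chain from $\beta|_A$, normalized. All the laws of the $Z_k$ are absolutely continuous. By Lemma \ref{le:hardy}, $g(Z_k)$ is a bounded martingale, and it is stopped at the value $0$ if the chain leaves $\B'$. We claim that its limit is also $0$ when the chain survives forever.

From $\beta P\le\beta$ we get by induction
\[
\sum_{k=0}^j(\beta|_A)(P\one_{A^c})^k\le\beta\qquad\text{for all }j.
\]
By Lemma \ref{le:hardy}, the sum of $g^2N^{-2}$ along the chain up to its first return to $A$, or along the whole chain if it does not return, is almost surely finite. By the Markov property, the same holds after each visit to $A$. The $E_k$ almost surely satisfy the assumptions of Lemma \ref{le:slide}. So, on the event of survival, $A$ is visited finitely often and
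\[
\sum_kg(Z_k)^2N(Z_k)^{-2}<\infty,\qquad\sum_kN(Z_k)^{-2}=\infty.
\]
The limit of $g(Z_k)$ is thus $0$. It follows that $g=0$ almost everywhere on $\B$.

In $\mathsf Q_+$, equation (a) now reads $XF=u_+F$. On a forward half-line with $\kappa>0$, boundedness forces $F=0$. On one with $\kappa<0$, (c) does. Hence $F=0$ on $\mathsf Q_+$, which proves the first claim.

By (a), the current $e^{-q}\int Fv\,dv$ is divergence free, and it has Gaussian decay in $y'=(y_2,\dots,y_d)$. So the left side of \eqref{eq:flux} does not change when $\psi$ is replaced by $\psi(\cdot/\eps)$. Since $XF$ is locally bounded, $F=a_\pm+O(\eps)$ for $|y_1|\le\eps$, locally uniformly in $y'$ and in $\{\pm v_1>0\}$. Letting $\eps\to0$, we obtain
\[
(2\pi)^{-d/2}\,\bar v_d\,(a_+-a_-)\int e^{-y'\cdot H'y'/2}dy'=\gamma\,(a_+-a_-).\qed
\]

\section{Reduction to a finite dimensional problem}\label{s:red}

We assume \eqref{H0}, and fix $S>0$ and a level $\sigma$. We normalize
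\[
d\mu_h=(2\pi h)^{-d/2}e^{-(U-\sigma+S)/h}dz.
\]
By Laplace's method, $\mu_h(\C)\to M(\C)$ for the wells of the network at level $\sigma$, and $\mu_h(\C)\to0$ for its shallow vertices.

\begin{proposition}\label{pr:res}
Let $\lambda>0$, let $g$ be a real function on the wells of depth $S$ at level $\sigma$, and set $G=\sum g(\C)\one_\C$ and $F=(\lambda-\theta L_h)^{-1}G$. Then, for each of these wells,
\[
\big\|\one_\C\big(F-(\lambda+A_S)^{-1}g(\C)\big)\big\|\to0\quad\text{as }h\to0.
\]
\end{proposition}

The rest of this section is devoted to the proof. It suffices to prove the convergence along a subsequence of any sequence $h\to0$, so we extract subsequences freely.

\subsection{The resolvent inside the wells}
The semigroup is Markov, so $\|F\|_\infty\le C$ and $\|L_hF\|_\infty\le C/\theta$. The identity $\lambda\|F\|^2+\theta\DD(F)=\langle G,F\rangle$ gives $\|F\|\le C$ and
\begin{equation}\label{eq:energy}
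h^{-(d+1)/2}\int|XU|\,|RF-F|^2e^{-(U-\sigma)/h}dz\le C.
\end{equation}
Let $\C$ be any vertex at level $\sigma$. Since $|XF|\le|L_hF|+h^{-1}|XU|\,|RF-F|$, we have $\NN_W(F)\le e^{-c/h}$ for each open $W$ with closure in $\C$, where $c$ depends on $W$.

Fix a set which is $W_0$-admissible for one such $W_0$, and let $b_h(\C)$ be the mean of $F$ on it with respect to $dz$. We may assume that $b_h(\C)\to b(\C)$. Apply Lemma \ref{le:glue} with a large connected $W\supset W_0$. It shows that each compact set of good points of $\C\times\Sp$ has a neighbourhood $O$ such that
\begin{equation}\label{eq:const}
\|F-b_h(\C)\|_{L^2(O,dz)}\le e^{-c/h}.
\end{equation}

Let $\m$ be a lowest point of $\C$. Apply \eqref{eq:const} to $\{\m\}\times V$, where $V$ is a compact set of non-resonant velocities of measure close to $1$. As $F$ is bounded, we obtain, for a small ball $B$ around $\m$,
\[
h^{-d/2}\int_B|F-b(\C)|^2e^{-(U-U(\m))/h}dz\to0.
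\]
If $\C$ is a well, this gives $\|\one_\C(F-b(\C))\|\to0$. If $\C$ is deep, the bound $\|F\|\le C$ forces $b(\C)=0$.

\subsection{The resolvent near a saddle point}
Let $\s$ be a saddle point of height $\sigma$. Take orthonormal coordinates with $e_1=e_\s$, and set
\[
F_h(y,v)=F(\s+\sqrt h\,y,v),\qquad q_h(y)=h^{-1}\big(U(\s+\sqrt h\,y)-\sigma\big).
\]
Then $q_h\to q$ in $C^\infty_{\rm loc}$, with $H=\nabla^2U(\s)$. We may assume that $F_h$ converges weak-$*$ in $L^\infty$ to some $F_\s$. We check that $F_\s$ satisfies the assumptions of Proposition \ref{pr:saddle}, with $a_\pm=b(\C_\s^\pm)$.

The reflections $R_h$ associated with $q_h$ are measure preserving involutions and converge to $R$ for $y\ne0$. Hence $R_hF_h\to RF_\s$ weak-$*$. Passing to the limit in
\[
XF_h+(Xq_h)_+(R_hF_h-F_h)=O(\sqrt h/\theta)
\]
gives (a). In the variable $y$, \eqref{eq:energy} reads $\int|Xq_h|\,|R_hF_h-F_h|^2e^{-q_h}dy\,dv\le C$. This gives (b), by weak lower semicontinuity on compact sets.

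For (c), let $V$ be a compact set of non-resonant velocities in $\{\kappa<0,\ \pm v_1>0\}$, and let $K$ be a compact subset of $(\R^d\times V)\cap\{u<0\}$. Choose $t_0>0$ so small that, for $v\in V$, we have $\s+t_0v\in\C_\s^\pm$ and $v\cdot\nabla^2Uv<0$ on the ball $B(\s,2t_0)$. For $(y,v)\in K$ and $h$ small, $XU$ is negative at $(\s+\sqrt h\,y,v)$, and it decreases along the line during the time $t_0$. On this segment $XF=L_hF$, so
\[
F_h(y,v)=F(\s+t_0v+\sqrt h\,y,v)+O(1/\theta).
\]
Apply \eqref{eq:const} to the compact set of good points $\{(\s+t_0v,v):v\in V\}$. We get
\[
\|F_h-b_h(\C_\s^\pm)\|_{L^2(K)}=O(h^{-d/4}e^{-c/h})+O(1/\theta).
\]
Such sets $K$ exhaust the set in (c) up to a null set. So (c) holds, and $F_\s$ satisfies \eqref{eq:flux}.

\subsection{Kirchhoff's law}
Through each saddle point $\s$ of height $\sigma$, draw a small disc orthogonal to $e_\s$. For $\eta>0$ small, remove these discs from $\{U\le\sigma+\eta\}$. By Morse theory, only the critical points of index one merge components of sublevel sets. So distinct vertices lie in distinct components of the remaining set, and the two sides of the disc at $\s$ lie in the components containing $\C_\s^+$ and $\C_\s^-$.

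Given a vertex $\C$, take the indicator function of the component containing it. Near each $\s$, in the slab $|y_1|\le1$, replace this function by
\[
\epsilon_\s^-+(\epsilon_\s^+-\epsilon_\s^-)\psi(y_1),\qquad\epsilon_\s^\pm=\one_{\{\C_\s^\pm=\C\}}.
\]
Multiply the result by a smooth cutoff function of $U$, equal to $1$ for $U\le\sigma+\eta/3$ and to $0$ for $U\ge\sigma+\eta/2$. We obtain a smooth function $\chi_\C:\T\to[0,1]$ which coincides with $\one_\C$ on $\{U<\sigma-Ch\}$.

Since $\chi_\C$ does not depend on $v$, we have $L_h^*\chi_\C=-X\chi_\C$. Therefore
\begin{equation}\label{eq:test}
\langle\lambda F-G,\chi_\C\rangle=-\theta\int F\,X\chi_\C\,d\mu_h.
\end{equation}
The derivative of the cutoff contributes $O(e^{-c/h})$. The slab at $\s$ contributes, up to a similar error,
\[
-(\epsilon_\s^+-\epsilon_\s^-)(2\pi)^{-d/2}\int F_h\,v_1\psi'(y_1)e^{-q_h}dy\,dv,
\]
and $q_h\ge c|y'|^2-C$ in this slab. By \eqref{eq:flux}, the right side of \eqref{eq:test} tends to $-\Lambda b(\C)$.

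The left side tends to $0$ if $\C$ is shallow, and to $M(\C)(\lambda b(\C)-g(\C))$ if $\C$ is a well. Recall that $b=0$ on the deep vertices. So $b$ is the extension which enters the definition of $A_S$, and $(\lambda+A_S)b=g$ on the wells. This proves Proposition \ref{pr:res}. \qed

\section{The transition rates}\label{s:rates}
We keep the assumption and the normalization of Section \ref{s:red}.

\subsection{Proof of Theorem \ref{th:main}}
Let $G=\one_{\C'}$, $F_\lambda=(\lambda-\theta L_h)^{-1}G$ and $G_t=e^{t\theta L_h}G$. Since $\|\lambda F_\lambda\|\le\|G\|$, Proposition \ref{pr:res} gives
\[
\limsup_{h\to0}\|\lambda F_\lambda-G\|^2\le\limsup_{h\to0}\,2\big(\|G\|^2-\lambda\langle F_\lambda,G\rangle\big)\le C/\lambda.
\]
Moreover $\theta L_h(\lambda F_\lambda)=\lambda(\lambda F_\lambda-G)$. Hence
\[
\|G_t-G_{t'}\|\le(2+\lambda|t-t'|)\,\|\lambda F_\lambda-G\|,
\]
and $t\mapsto G_t$ is asymptotically equicontinuous as $h\to0$.

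Let $(\varphi_h)$ be a bounded family in $L^2(\mu_h)$, supported in $\C$. The functions
\[
t\longmapsto\big\langle G_t-e^{-tA_S}(\C,\C'),\varphi_h\big\rangle
\]
are uniformly bounded and asymptotically equicontinuous. By Proposition \ref{pr:res}, their Laplace transforms tend to $0$. By the Arzel\`a--Ascoli theorem and the uniqueness of Laplace transforms, they tend to $0$ for each $t$. For a fixed $t$, take $\varphi_h=\one_\C(G_t-e^{-tA_S}(\C,\C'))$. This proves the theorem. \qed

\subsection{Proof of Theorem \ref{th:dw}}
At level $\sigma$, the vertex $\C_2$ is a well of depth $S$ and $\C_1$ is deep. So the corresponding block of $A_S$ is the number $\zeta$. At every time, the law of the process is bounded by $\mu_h/\mu_h(\C_2)$, and $\mu_h(U\ge\sigma-\eps)\to0$. Theorem \ref{th:main} thus gives
\begin{equation}\label{eq:one}
\PP(x_{t\theta}\in\C_2)\to e^{-\zeta t},\qquad\PP\big(x_{t\theta}\in\C_1\cap\{U<\sigma-\eps\}\big)\to1-e^{-\zeta t}.
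\end{equation}
In particular $\limsup\PP(\tau_h>t\theta)\le e^{-\zeta t}$.

For the converse, let $\chi=\chi_{\C_2}$. We have $\chi(x_0)=1$ with probability tending to one, and $\chi(x_{\tau_h})=0$. Integrating $X\chi$ along the trajectory, we get
\[
\PP(\tau_h\le t\theta)\le o(1)+\frac{t\theta}{\mu_h(\C_2)}\int(X\chi)_-\,d\mu_h
\longrightarrow\frac t{M(\C_2)}\sum_{\s\in\mathbf j}\gamma(\s)\int\psi'(y_1)e^{\nu_\s y_1^2/2}dy_1.
\]
Letting $\psi'$ concentrate at $0$ gives
\begin{equation}\label{eq:tst}
\limsup_{h\to0}\PP(\tau_h\le t\theta)\le\zeta t.
\end{equation}
Together with \eqref{eq:one}, this yields
\begin{equation}\label{eq:back}
\limsup_{h\to0}\PP(\tau_h\le t\theta,\ x_{t\theta}\in\C_2)\le\zeta t-1+e^{-\zeta t}\le(\zeta t)^2/2.
\end{equation}
Let $\Omega_k$ be the event that $x_{jt\theta/k}\in\C_2$ for all $0\le j\le k$. At each of these times, the restriction to $\C_2$ of the law of the process is bounded by $\mu_h(\cdot\,|\,\C_2)$. By the Markov property, Theorem \ref{th:main} gives $\PP(\Omega_k)\to e^{-\zeta t}$. In the same way, \eqref{eq:back} applied to each of the $k$ intervals gives $\limsup\PP(\Omega_k,\ \tau_h\le t\theta)\le(\zeta t)^2/2k$. Letting $k\to\infty$ ends the proof. \qed

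\begin{remark}\label{re:opt}
The proof of \eqref{eq:tst} uses only the relation $\dot x_t=v_t$ and the bound on the law at each time. It therefore applies to any stationary process with $\dot x_t=v_t$ and marginal proportional to $\mu_h$, conditioned to start in $\C_2$. In this sense the sampler without refreshment has the largest possible escape rate.
\end{remark}

\section{The low-lying spectrum}\label{s:spec}
We assume \eqref{H} and now normalize $d\mu_h=e^{-U/h}dz$. By \eqref{eq:basic} and the definition of $L_h$,
\begin{equation}\label{eq:N}
\NN_{W,\omega}(F)^2\le Ce^{\sup_WU/h}\big(\|(L_h-i\omega)F\|^2+h^{-1}\DD(F)\big).
\end{equation}

\subsection{Norm convergence of the resolvent}
Fix $S>0$ and set $\RR=(1-\theta L_h)^{-1}$. Let $\Pi$ be the orthogonal projector on the span of the $\one_\C$, $\C\in\mathcal W_S$. We identify this span with $\ell^2(\mathcal W_S,M)$ by matching the normalized indicator functions.

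\begin{lemma}\label{le:norm}
As $h\to0$, $\|\RR-(1+A_S)^{-1}\Pi\|\to0$.
\end{lemma}

\begin{proof}
We first prove that $\|(1-\Pi)\RR\|\to0$, by a path argument in the spirit of \cite{HKS}. Let $F=\RR G$ with $\|G\|\le1$. Then $\|F\|\le1$, $\|L_hF\|\le2/\theta$ and $\DD(F)\le1/\theta$.

Given $x_0\in\T$, let $\C$ be the component of $\{U<U(x_0)+S\}$ containing $x_0$. Choose a connected open set $W$, with closure in $\C$, which contains $x_0$ and the lowest points of $\C$. By \eqref{eq:N} and Lemma \ref{le:glue}, there is $c>0$ such that, for each compact $K\subset W$,
\begin{equation}\label{eq:K}
\inf_b\|F-b\|^2_{L^2(K,dz)}\le Ce^{(U(x_0)-4c)/h}.
\end{equation}

Suppose first that $\C$ contains a point lower than $x_0$. Let $x_1$ be a lowest point of $\C$, and decrease $c$ so that $U(x_1)<U(x_0)-4c$. Take $K=B_0\cup B_1$, where $B_i$ is a small closed ball around $x_i$ on which $|U-U(x_i)|\le c$. Since $\|F\|\le1$, we have $\|F\|^2_{L^2(B_1,dz)}\le e^{(U(x_0)-3c)/h}$. So the optimal constant in \eqref{eq:K} satisfies $|b|^2\le Ce^{(U(x_0)-3c)/h}$. It follows that $\|\one_{B_0}F\|^2\le Ce^{-2c/h}$.

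Otherwise, $\C$ is a well of depth $S$ and $x_0$ is one of its lowest points. Take for $K$ a neighbourhood $K_\C$ of all these points. Then \eqref{eq:K} gives $\|\one_{K_\C}(F-b_\C)\|^2\le Ce^{-4c/h}$ for some constant $b_\C$.

By compactness, $F=\sum b_\C\one_{K_\C}+o(1)$ in $L^2(\mu_h)$, uniformly in $G$. Since $\mu_h(\C\setminus K_\C)=o(\mu_h(\C))$, we get $\|(1-\Pi)\RR\|\to0$. As $\RR^*=J\RR J$ and $J\Pi=\Pi J=\Pi$, we also have $\|\RR(1-\Pi)\|\to0$.

It remains to find the entries of $\Pi\RR\Pi$. For two wells of the same level, they are given by Proposition \ref{pr:res}. For two wells of different levels,
\[
0\le\langle\RR\one_{\C'},\one_\C\rangle\le\min\big(\mu_h(\C),\mu_h(\C')\big)=o\big(\|\one_\C\|\,\|\one_{\C'}\|\big),
\]
because $\RR$ and $\RR^*$ are Markov operators.
\end{proof}

\subsection{Proof of Theorem \ref{th:spec}}
The operator $(1+A_S)^{-1}\Pi$ is self-adjoint and its spectrum does not depend on $h$. By Lemma \ref{le:norm} and the stability of Riesz projectors, each eigenvalue $\zeta$ of $A_S$ produces eigenvalues $(\zeta+o(1))/\theta$ of $-L_h$, with the same total algebraic multiplicity.

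Let us count them. The function $n(S)=\#\mathcal W_S$ is a left continuous step function, equal to $n_0$ for small $S$ and to $1$ for large $S$. The kernel of $A_S$ has one dimension for each connected piece of a network which contains a well and no deep vertex. By Morse theory, these pieces correspond to the wells of depth $S+\eps$, for $\eps$ small. Hence $\operatorname{rank}A_S=n(S)-n(S+0)$, and there are exactly $n_0-1$ pairs $(S,\zeta)$ with $\zeta\neq0$. Together with $0$, we have found $n_0$ eigenvalues.

Let $S_0$ be the smallest $S$ with $A_S\ne0$, with $S_0=\infty$ if $n_0=1$. Let $\delta<S_0$, and from now on take $S=\delta/4$. Then $A_S=0$, $\Pi$ has rank $n_0$, and $\|\RR-\Pi\|\to0$. The Riesz projector $\Pi_h$ of $\RR$ for the disc $|\lambda-1|<1/2$ satisfies $\|\Pi_h-\Pi\|\to0$. The $n_0$ eigenvalues found above are $o(e^{-\delta/h})$, so they make up the whole spectrum of $-L_h$ on $\operatorname{Ran}\Pi_h$.

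We next use the symmetry $J$, as is done in \cite{HHS,GN}. On $\operatorname{Ran}\Pi_h$ we have $\langle JF,F\rangle=(1+o(1))\|F\|^2$, and by \eqref{eq:basic}, $L_h$ is symmetric for this scalar product. So these eigenvalues are real and semisimple. Moreover $\|e^{tL_h}F\|\le Ce^{-t\lambda_{2,h}}\|F\|$ for all $F\in\operatorname{Ran}\Pi_h$ with mean zero.

Finally we consider the invariant subspace $\operatorname{Ker}\Pi_h$, on which $-L_h$ is maximal accretive. Let $F\in D(L_h)\cap\operatorname{Ker}\Pi_h$ with $\|F\|=1$, let $\omega\in\R$, and set $\rho=\|(L_h-i\omega)F\|$. We claim that
\begin{equation}\label{eq:psi}
\rho\ge c\,e^{-3S/h}.
\end{equation}
On $\operatorname{Ker}\Pi_h$ the norm of $\RR$ is $o(1)$, so $\|L_hF\|\ge2/\theta$. This proves \eqref{eq:psi} when $|\omega|\le1/\theta$. Now let $|\omega|\ge1/\theta$. We may assume $\rho\le1$, and we note that $\DD(F)\le\rho$. Cover $\mathsf E$ by finitely many of the sets $O$ of Lemma \ref{le:loc}, associated with balls $W$ on which $U$ oscillates by at most $S$. Summing the second inequality of that lemma and using \eqref{eq:N}, we get
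\[
h^{-1}e^{-2S/h}=\theta^{-2}\le\min(1,\omega^2)\le Ch^{-1}e^{S/h}\rho,
\]
which is \eqref{eq:psi}.

Wei's theorem \cite[Theorem 1.3]{Wei} states that a maximal accretive operator $\mathsf A$ on a Hilbert space satisfies $\|e^{-t\mathsf A}\|\le e^{\pi/2-t\Psi}$, where $\Psi$ is the infimum of $\|(\mathsf A-i\omega)F\|$ over real $\omega$ and unit vectors $F$ of its domain. On $\operatorname{Ker}\Pi_h$ we have $\Psi\ge ce^{-3\delta/4h}>e^{-\delta/h}$ for small $h$. So $-L_h$ has no other spectrum in $\{\operatorname{Re}\lambda\le e^{-\delta/h}\}$. Since $\Psi>\lambda_{2,h}$ and $\Pi_h$ is uniformly bounded, the estimate on the semigroup follows as well. \qed

\begin{thebibliography}{99}
\bibitem{AS} A. Agrachev and Yu. Sachkov, \emph{Control theory from the geometric viewpoint}, Springer, 2004.
\bibitem{ABKR} S. Agrawal, J. Bierkens, K. Kamatani and G. O. Roberts, \emph{Transient regime of piecewise deterministic Monte Carlo algorithms}, arXiv:2509.16062.
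\bibitem{ADNR} C. Andrieu, A. Durmus, N. N\"usken and J. Roussel, \emph{Hypocoercivity of piecewise deterministic Markov process-Monte Carlo}, Ann. Appl. Probab. 31 (2021).
\bibitem{BH} Y. Bakhtin and T. Hurth, \emph{Invariant densities for dynamical systems with random switching}, Nonlinearity 25 (2012).
\bibitem{BLMZ} M. Bena\"im, S. Le Borgne, F. Malrieu and P.-A. Zitt, \emph{Qualitative properties of certain piecewise deterministic Markov processes}, Ann. Inst. H. Poincar\'e Probab. Statist. 51 (2015).
\bibitem{BRZ} J. Bierkens, G. O. Roberts and P.-A. Zitt, \emph{Ergodicity of the zigzag process}, Ann. Appl. Probab. 29 (2019).
\bibitem{BLM} J.-F. Bony, D. Le Peutrec and L. Michel, \emph{Eyring--Kramers law for Fokker--Planck type differential operators}, J. Eur. Math. Soc. 27 (2025).
\bibitem{BVD} A. Bouchard-C\^ot\'e, S. J. Vollmer and A. Doucet, \emph{The bouncy particle sampler: a nonreversible rejection-free Markov chain Monte Carlo method}, J. Amer. Statist. Assoc. 113 (2018).
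\bibitem{BGK} A. Bovier, V. Gayrard and M. Klein, \emph{Metastability in reversible diffusion processes II: precise asymptotics for small eigenvalues}, J. Eur. Math. Soc. 7 (2005).
\bibitem{DBD} G. Deligiannidis, A. Bouchard-C\^ot\'e and A. Doucet, \emph{Exponential ergodicity of the bouncy particle sampler}, Ann. Statist. 47 (2019).
\bibitem{DGM} A. Durmus, A. Guillin and P. Monmarch\'e, \emph{Geometric ergodicity of the bouncy particle sampler}, Ann. Appl. Probab. 30 (2020).
\bibitem{GN} A. Guillin and B. Nectoux, \emph{Low-lying eigenvalues and convergence to the equilibrium of some piecewise deterministic Markov processes generators in the small temperature regime}, Ann. Henri Poincar\'e 21 (2020).
\bibitem{HKN} B. Helffer, M. Klein and F. Nier, \emph{Quantitative analysis of metastability in reversible diffusion processes via a Witten complex approach}, Mat. Contemp. 26 (2004).
\bibitem{HHS} F. H\'erau, M. Hitrik and J. Sj\"ostrand, \emph{Tunnel effect and symmetries for Kramers--Fokker--Planck type operators}, J. Inst. Math. Jussieu 10 (2011).
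\bibitem{HKS} R. Holley, S. Kusuoka and D. Stroock, \emph{Asymptotics of the spectral gap with applications to the theory of simulated annealing}, J. Funct. Anal. 83 (1989).
\bibitem{LMS} C. Landim, D. Marcondes and I. Seo, \emph{A resolvent approach to metastability}, arXiv:2102.00998.
\bibitem{LMN} D. Le Peutrec, L. Michel and B. Nectoux, \emph{Eyring-Kramers type formulas for some piecewise deterministic Markov processes}, arXiv:2202.01465.
\bibitem{LW} J. Lu and L. Wang, \emph{On explicit $L^2$-convergence rate estimate for piecewise deterministic Markov processes in MCMC algorithms}, arXiv:2007.14927.
\bibitem{Mi} L. Michel, \emph{About small eigenvalues of the Witten Laplacian}, Pure Appl. Anal. 1 (2019).
\bibitem{Mo} P. Monmarch\'e, \emph{Piecewise deterministic simulated annealing}, ALEA 13 (2016); arXiv:1410.1656.
\bibitem{PW} E. A. J. F. Peters and G. de With, \emph{Rejection-free Monte Carlo sampling for general potentials}, Phys. Rev. E 85 (2012).
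\bibitem{Wei} D. Wei, \emph{Diffusion and mixing in fluid flow via the resolvent estimate}, Sci. China Math. 64 (2021); arXiv:1811.11904.
\bibitem{Wi} E. Wigner, \emph{The transition state method}, Trans. Faraday Soc. 34 (1938).
\end{thebibliography}

\end{document}
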